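\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Short proofs of almost sure limit theorems\\ for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Gou\"ezel showed that limit theorems obtained by transfer
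operators, by inducing or by martingale approximation have almost sure
counterparts with logarithmic averages. We give short proofs of these three
results in full generality, and of the application to Gibbs-Markov maps. The
spectral theorem is reduced to a resolvent identity and a doubling
inequality, without appeal to the Keller-Liverani theorem or to the
asymptotics of a leading eigenvalue. The martingale theorem is reduced to a
telescoping sum, without stopping times.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S_k$ be a centered random walk with steps of variance $1$. The Gaussian
law can be read off a single trajectory: with probability one,
\[
  \frac{1}{\log N}\sum_{k=1}^N \frac1k\,\delta_{S_k/\sqrt k}
  \longrightarrow \boN(0,1)\quad\text{weakly}.
\]
This is the almost sure central limit theorem \cite{Bro,Sch,LP}. For
independent variables, \cite{BC} extends it to a very large class of limit
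laws. Chazottes and Gou\"ezel \cite{CG} obtained such statements for the
Birkhoff sums $S_kf=\sum_{j<k}f\circ T^j$ of a dynamical system, with general
normalizations and limit laws. They proved one theorem for each of the three
usual ways of establishing convergence in distribution. Our purpose is to
simplify their proofs.

\begin{itemize}
\item \textbf{Spectral methods.} The proof in \cite[\S6]{CG} starts from the
perturbation theorem of Keller and Liverani \cite{KL}, in its quantitative
form. It expands characteristic functions along products of spectral
projections, estimates each coefficient, and then studies the powers of the
leading eigenvalue $\lambda(t)$. We prove instead the single inequality
\eqref{eq:factor} below, which says that two adjacent blocks of the sum are
almost independent at low frequencies. It comes from the identity
\eqref{eq:key}, and needs no regularity of eigenvalues or of projections. A
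doubling argument then gives the theorem. Apart from Cauchy's formula, the
only input from spectral theory is Hennion's bound on the essential spectral
radius.

\item \textbf{Induction methods.} The proof in \cite[\S\S4--5]{CG} rests on an
almost sure form of Eagleson's theorem for integrable weights. We take the
route suggested in \cite[Remark 5.2]{CG}, and observe that it only requires
one summation by parts with a bounded weight. The integrability of $f$ is
then no longer needed.

\item \textbf{Martingale methods.} The proof in \cite[\S8]{CG} adapts an
argument of Lifshits \cite{Lif} to reverse martingales. It stops the sums and
estimates the correlations of McLeish's products \cite{McL} by a recursion.
We keep these products, but write each of them as a telescoping sum and
truncate the coefficients. The correlation bound is then the orthogonality of
martingale differences.
\end{itemize}

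Several other ingredients are borrowed. Proving an almost sure limit theorem
by a variance bound, after removing an initial block from the sum, is
standard \cite{LP,BC}, and the use of characteristic functions for this
purpose is due to Ibragimov and Lifshits \cite{IL}. Inequality
\eqref{eq:factor} is a relative of the condition (H) which Gou\"ezel
\cite{Gou10} uses, for variables in $L^p$ with $p>2$, to prove an almost sure
invariance principle; it involves two blocks, no gap and no moment.
Lemma~\ref{lem:resolvent} is a qualitative special case of \cite{KL} (see
\cite{HP} for the role of that paper in limit theorems), and we prove it
directly from the estimate \eqref{eq:smoothing} that underlies \cite{KL}. The
idea of discarding eigenvalues outside the unit disk because characteristic
functions are bounded comes from \cite[Lemma 6.1]{CG}. The coboundary argument
of Section~\ref{sec:induce} is the usual one for Eagleson's theorem
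\cite{Eag,Zwe}.

\section{Statement of main results}

\subsection{Notions of convergence}

As in \cite{CG}, a \emph{renormalization function} is a function
$B(x)=x^dL(x)$ on $(0,\infty)$, where $d>0$ and $L$ is positive, $C^1$ and
such that $xL'(x)/L(x)\to0$ at infinity. We call $B_n=B(n)$ a
\emph{renormalizing sequence}. Since $xB'(x)/B(x)\to d$, we have
$B(x')\sim B(x)$ when $x'\sim x\to\infty$, and
\begin{equation}\label{eq:potter}
  B_k/B_l\leq C(k/l)^{d/2}\qquad(1\leq k\leq l).
\end{equation}

\begin{defn}
Let $S_n$ be real random variables. The sequence $S_n/B_n$ \emph{satisfies an
almost sure limit theorem towards $\boW$} if the measures
$\frac1{\log N}\sum_{k\leq N}\frac1k\delta_{S_k/B_k}$ almost surely converge
weakly to the law of $\boW$. It \emph{has tight maxima} if the sequence
$\max_{k\leq n}|S_k|/B_n$ is tight.
\end{defn}

\subsection{Spectral arguments}

\subsubsection{The general theorem}

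Let $T$ be a nonsingular map of a probability space $(X,m)$, which need not
preserve $m$, and let $f:X\to\R$ be measurable. Let $(\boG,\norm\cdot)$ and
$\boH$ be complex Banach spaces, and $\iota:\boG\to\boH$ a compact linear map.
Put $|u|_w=\norm{\iota(u)}_\boH$. We are given $\alpha_0\in\boG$,
$\ell_0\in\boG'$ and operators $\boL_t$ on $\boG$ for
$|t|\leq\epsilon_0<1$. We assume that there are $C>0$, $0<\eta<1\leq M$ and
$\beta_0>0$ such that, for all $|s|,|t|\leq\epsilon_0$, all $n,p\geq0$ and all
$u\in\boG$:
\begin{enumerate}
\item $\int e^{itS_nf\circ T^p}e^{isS_pf}\dd m
  =\ell_0(\boL_t^n\boL_s^p\alpha_0)$.
\item $\norm{\boL_t^nu}\leq C\eta^n\norm u+CM^n|u|_w$.
\item $\ell_0\boL_0=\ell_0$, and every eigenvalue of $\boL_0$ with modulus at
  least $1$ is (algebraically) simple.
\item $|(\boL_t-\boL_0)u|_w\leq C|t|^{\beta_0}\norm u$.
\end{enumerate}

\begin{thm}\label{thm:spectral}
Assume 1--4, and let $B_n$ be a renormalizing sequence. If $S_nf/B_n$
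converges in law to $\boW$, then it satisfies an almost sure limit theorem
towards $\boW$.
\end{thm}

This is \cite[Theorem 2.11]{CG}, where it is also assumed that
$|\boL_t^nu|_w\leq CM^n|u|_w$. We will not need this bound. Note that $\boL_0$
may have other eigenvalues than $1$ on the unit circle, or outside of it.

\subsubsection{Gibbs-Markov maps}

Let $T$ preserve a probability measure $m$ on a bounded metric space $(X,d)$.
It is \emph{Gibbs-Markov} for a countable partition $\alpha$ if there are
$\lambda>1$ and $C,c>0$ with the following properties. Each $a\in\alpha$ is
mapped injectively onto a union of atoms, of measure at least $c$. For
$x,y\in a$, one has $d(Tx,Ty)\geq\lambda d(x,y)$, and the inverse Jacobian $J$
satisfies $|1-J(x)/J(y)|\leq Cd(Tx,Ty)$. We write $Df(a)$ for the Lipschitz
constant of $f$ on $a$.

A function $f$ \emph{belongs to a domain of attraction} in each of the
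following cases, to which we attach an exponent $p$ and a slowly varying
function $L$.
\begin{enumerate}
\item[I.] $f\in L^2$. Here $p=2$ and $L=1$.
\item[II.] $L(x)=\int f^2\1_{\{|f|\leq x\}}\dd m$ is slowly varying and
  unbounded. Here $p=2$.
\item[III.] $m(\pm f>x)=(c_\pm+o(1))x^{-p}L(x)$, where $1<p<2$ and
  $c_++c_->0$.
\end{enumerate}
Let $B_n$ be a renormalizing sequence with $nL(B_n)\sim B_n^p$. If $T$ is an
ergodic Gibbs-Markov map, and $f$ belongs to a domain of attraction, has zero
integral and satisfies $\sum_am(a)Df(a)<\infty$, then $S_nf/B_n$ converges in
law to a Gaussian or stable variable $\boW$ \cite{AD1,AD2,Gou04}. The next
statement is \cite[Theorem 2.10]{CG}.

\begin{thm}\label{thm:GM}
In this situation, $S_nf/B_n$ has tight maxima and satisfies an almost sure
limit theorem towards $\boW$.
\end{thm}

\subsection{Induction arguments}

Let $T$ be an ergodic endomorphism of a probability space $(X,\boB,m)$, and
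let $m(Y)>0$. Denote by $\varphi$ the first return time to $Y$, by
$T_Y=T^\varphi$ the induced map and by $S^Y_n$ its Birkhoff sums. For
$f:X\to\R$ and $y\in Y$, put $f_Y(y)=S_{\varphi(y)}f(y)$.

\begin{thm}\label{thm:induce}
Let $f$ be measurable and let $B$ be a renormalization function. If
$S_n^Yf_Y/B(n/m(Y))$ satisfies an almost sure limit theorem on $Y$ towards
$\boW$, then so does $S_nf/B(n)$ on $X$.
\end{thm}

For integrable $f$, this is \cite[Theorem 2.14]{CG}.

\subsection{Martingale arguments}

Let $T$ again be an ergodic endomorphism of $(X,\boB,m)$, and let
$\boF\subset\boB$ be a $\sigma$-algebra with $T^{-1}\boF\subset\boF$. For
$n\geq0$, put $T^n\boF=\{A\in\boB:T^{-n}A\in\boF\}$. Let $f\in L^2$ be real
with zero integral, and assume that
\begin{equation}\label{eq:gordin}
  \sum_{n\geq0}\norm{f-\E(f|T^n\boF)}_{L^2}
  +\sum_{n\geq0}\norm{\E(f|T^{-n}\boF)}_{L^2}<\infty .
\end{equation}
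By Gordin's theorem \cite{Gor}, $S_nf/\sqrt n$ converges in law to
$\boN(0,\sigma^2)$, where $\sigma^2=\int h^2\dd m$ for the function $h$ in
\eqref{eq:decomp} below. The next statement is \cite[Theorem 2.16]{CG}.

\begin{thm}\label{thm:mart}
Under \eqref{eq:gordin}, $S_nf/\sqrt n$ has tight maxima and satisfies an
almost sure limit theorem towards $\boN(0,\sigma^2)$.
\end{thm}

We do not revisit the results of \cite{CG} on inducing convergence in law, the
variants for flows, or the auxiliary theorem on nonstationary reverse
martingales, which our proof of Theorem~\ref{thm:mart} bypasses.

\medskip
Section~\ref{sec:general} collects three standard facts.
Theorems~\ref{thm:induce}, \ref{thm:spectral}, \ref{thm:GM} and
\ref{thm:mart} are then proved in Sections~\ref{sec:induce},
\ref{sec:spectral}, \ref{sec:GM} and \ref{sec:mart} respectively.

\section{General facts}\label{sec:general}

We write
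\[
  \Lambda_N[a_k]=\frac1{\log N}\sum_{k=1}^N\frac{a_k}k .
\]
If the Ces\`aro averages of $a_k$ converge, then $\Lambda_N[a_k]$ converges to
the same limit. In particular $\Lambda_N[1]\to1$. As $C_c(\R)$ is separable,
it follows that $Z_k$ satisfies an almost sure limit theorem towards $\boW$
if and only if, for each $g\in C_c(\R)$, one has
$\Lambda_N[g(Z_k)]\to\E g(\boW)$ almost surely.

\begin{lem}\label{lem:fourier}
If, for each $t\in\R$, one has $\Lambda_N[e^{itZ_k}]\to\E e^{it\boW}$ almost
surely, then $Z_k$ satisfies an almost sure limit theorem towards $\boW$.
\end{lem}

\begin{proof}
By Fubini's theorem, almost surely the convergence holds for almost all $t$.
Fourier inversion and dominated convergence give
$\Lambda_N[g(Z_k)]\to\E g(\boW)$ for $g\in C_c^\infty(\R)$, and hence for
$g\in C_c(\R)$.
\end{proof}

\begin{lem}\label{lem:slln}
Let $\xi_k\in L^2$ be complex random variables with $\sup_k|\xi_k|<\infty$
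almost surely. If $|\E(\overline{\xi_k}\xi_l)|\leq C(k/l)^\delta$ for some
$\delta>0$ and all $k\leq l$, then $\Lambda_N[\xi_k]\to0$ almost surely.
\end{lem}

\begin{proof}
Since $\sum_{k\leq l}k^{-1}(k/l)^\delta$ is bounded, we have
$\E|\Lambda_N[\xi_k]|^2=O(1/\log N)$. This is summable along $N_j=2^{j^2}$,
which gives almost sure convergence along $N_j$. The terms with
$N_j<k\leq N_{j+1}$ contribute $O(\sup_k|\xi_k|/j)$ to the average.
\end{proof}

Suppose that $T$ preserves $m$ and that $T^{-1}\boF\subset\boF$. We call
$h\in L^1$ a \emph{reverse martingale difference} for $\boF$ if it is
$\boF$-measurable and $\E(h|T^{-1}\boF)=0$. The sums
$M_j=\sum_{n-j\leq q<n}h\circ T^q$, $0\leq j\leq n$, then form a martingale.
Since $S_kh=M_n-M_{n-k}$, Doob's inequality yields
\begin{equation}\label{eq:doob}
  m\Bigl(\max_{k\leq n}|S_kh|>c\Bigr)\leq\frac2c\norm{S_nh}_{L^1}.
\end{equation}

\section{Proof of the inducing theorem}\label{sec:induce}

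\begin{proof}[Proof of Theorem~\ref{thm:induce}]
Fix $g\in C_c(\R)$. For any real sequence $a_k$, we have
\begin{equation}\label{eq:uc}
  g(\rho_ka_k+\epsilon_k)-g(a_k)\to0
  \quad\text{if }\rho_k\to1\text{ and }\epsilon_k\to0,
\end{equation}
because $g$ is uniformly continuous and has compact support. Take a typical
point $x\in X$, and put $u_k=g(S_kf(x)/B_k)$. We must show that
$\Lambda_N[u_k]\to\E g(\boW)$.

Let $\tau_0<\tau_1<\cdots$ be the times at which the orbit of $x$ is in $Y$,
and let $y=T^{\tau_0}x$. Then $\tau_p\sim p/m(Y)$ by Birkhoff's theorem, and
$S_{\tau_p}f(x)=S_{\tau_0}f(x)+S_p^Yf_Y(y)$. By \eqref{eq:uc},
$u_{\tau_p}=g\bigl(S_p^Yf_Y(y)/B(p/m(Y))\bigr)+o(1)$. Moreover
$1/\tau_p\sim m(Y)/p$ and $\log\tau_p\sim\log p$. The assumption at the point
$y$ therefore gives
\[
  \Lambda_N[\1_Y(T^kx)u_k]\to m(Y)\,\E g(\boW).
\]
With $\chi=\1_Y-m(Y)$, it remains to prove that
$\Lambda_N[\chi(T^kx)u_k]\to0$.

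For any integer $A$, \eqref{eq:uc} shows that $u_{k+1}-u_k\to0$ along the
indices $k$ with $|f(T^kx)|\leq A$. The other indices have density
$m(|f|>A)$. Letting $A\to\infty$, we get $\Lambda_N[|u_{k+1}-u_k|]\to0$.
Summation by parts then gives
\[
  \Lambda_N\bigl[(w(T^kx)-w(T^{k+1}x))u_k\bigr]\to0
\]
for every bounded function $w$. Now $\chi=S_J\chi/J+w-w\circ T$, where
$w=\frac1J\sum_{j<J}S_j\chi$ is bounded. By Birkhoff's theorem for
$|S_J\chi|$, we conclude that
\[
  \limsup_{N\to\infty}\bigl|\Lambda_N[\chi(T^kx)u_k]\bigr|
  \leq\norm g_\infty\norm{S_J\chi/J}_{L^1}.
\]
The right side tends to $0$ as $J\to\infty$, by the mean ergodic theorem.
\end{proof}

\section{Proof of the spectral theorem}\label{sec:spectral}

Theorem~\ref{thm:spectral} is the conjunction of
Propositions~\ref{prop:criterion} and~\ref{prop:factor} below.

\subsection{A probabilistic criterion}

\begin{prop}\label{prop:criterion}
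Let $S_0=0,S_1,S_2,\dots$ be real random variables, and put
$\psi_n(t)=\E e^{itS_n}$. Assume that there are $\epsilon,\beta,C>0$ such
that, for all $n,p\geq0$ and $|s|,|t|\leq\epsilon$,
\begin{equation}\label{eq:factor}
  \bigl|\E\bigl(e^{isS_p}e^{it(S_{p+n}-S_p)}\bigr)-\psi_p(s)\psi_n(t)\bigr|
  \leq C|t|^\beta .
\end{equation}
Let $B_n$ be a renormalizing sequence. If $S_n/B_n$ converges in law to
$\boW$, then it satisfies an almost sure limit theorem towards $\boW$.
\end{prop}

\begin{proof}
Fix $t\in\R$, on which the constants may depend. Put $t_k=t/B_k$ and
$2\delta=\min(1,\beta d)/2$. By \eqref{eq:potter}, we have
$|t_l|^\beta\leq C(k/l)^{2\delta}$ for $1\leq k\leq l$. Since $S_n/B_n$ is
tight, there is $a>0$ such that $|1-\psi_n(v/B_n)|\leq1/2$ for all $n\geq1$
and $|v|\leq a$. Using \eqref{eq:potter} again, choose $K\geq 1$ such that
$|t_k|\leq\epsilon$ for $k\geq K$, and $|t_l|B_n\leq a$ for
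$1\leq n\leq l/K$.

Fix $K\leq k\leq l$, and put $x_n=|1-\psi_n(t_l)|$. By \eqref{eq:factor},
\[
  1-\psi_{2n}(t_l)=(1-\psi_n(t_l))(1+\psi_n(t_l))+O(|t_l|^\beta).
\]
If $n\leq l/K$, then $|1+\psi_n(t_l)|\geq3/2$, so that
$x_n\leq\frac23x_{2n}+C|t_l|^\beta$. Let $j\geq0$ be minimal with $2^jk>l/K$.
Iterating $j$ times from $n=k$, and using $2/3<2^{-1/2}$, we obtain
\begin{equation}\label{eq:doubling}
  x_k\leq2(2/3)^j+3C|t_l|^\beta\leq C'(k/l)^{2\delta}.
\end{equation}

Put $\xi_k=e^{it_kS_k}-\psi_k(t_k)$ and $Y=e^{it_l(S_l-S_k)}$. Applying
\eqref{eq:factor} with $s=-t_k$ and with $s=0$, we get
$|\E(\overline{\xi_k}Y)|\leq2C|t_l|^\beta$. On the other hand,
\[
  \E|e^{it_lS_l}-Y|^2=\E|e^{it_lS_k}-1|^2\leq2x_k .
\]
Since $\xi_k$ is centered and bounded by $2$, \eqref{eq:doubling} gives
\[
  |\E(\overline{\xi_k}\xi_l)|=|\E(\overline{\xi_k}e^{it_lS_l})|
  \leq2C|t_l|^\beta+2\sqrt{2x_k}\leq C''(k/l)^\delta .
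\]
By Lemma~\ref{lem:slln}, with the terms $k<K$ replaced by $0$, we have
$\Lambda_N[\xi_k]\to0$ almost surely. As $\psi_k(t_k)\to\E e^{it\boW}$,
Lemma~\ref{lem:fourier} concludes the proof.
\end{proof}

\subsection{Factorization of characteristic functions}

\begin{prop}\label{prop:factor}
Under assumptions 1--4, the sums $S_n=S_nf$ satisfy \eqref{eq:factor}.
\end{prop}

Constants in this paragraph do not depend on $s$, $t$, $n$ or $p$. Put
$\Delta_t=\boL_t-\boL_0$ and $R_t(z)=(z-\boL_t)^{-1}$. Assumption 2 shows that
$\norm{\boL_t}\leq C$. For $t\neq0$, let $N_t$ be the largest integer with
$(M/\eta)^{N_t}\leq|t|^{-\beta_0}$. Then $N_t\to\infty$ as $t\to0$, and
$\eta^{N_t}\leq C|t|^\beta$ for some $\beta>0$. Assumptions 2 and 4 give
\begin{equation}\label{eq:smoothing}
  \norm{\boL_s^N\Delta_t}\leq C\eta^N+CM^N|t|^{\beta_0}\leq2C\eta^N
  \qquad(N\leq N_t).
\end{equation}
Since $\ell_0=\ell_0\boL_0^{N_t}$, it follows that
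\begin{equation}\label{eq:ell0}
  \norm{\ell_0\Delta_t}_{\boG'}\leq C|t|^\beta .
\end{equation}

By Hennion's theorem \cite{Hen}, assumption 2 and the compactness of $\iota$
imply that the essential spectral radius of $\boL_t$ is at most $\eta$. (This
is Nussbaum's formula \cite{Nus}: the image of the unit ball under $\boL_t^n$
is covered by finitely many sets of diameter $3C\eta^n$.) Thus $z-\boL_t$ is
Fredholm of index $0$ for $|z|>\eta$, and the spectrum in this region consists
of isolated eigenvalues of finite multiplicity.

Choose $r\in(\eta,1)$ such that the spectrum of $\boL_0$ in $\{|z|\geq r\}$
consists only of its finitely many eigenvalues of modulus at least $1$. One of
them is $1$, because $\ell_0\boL_0=\ell_0$ and $\ell_0(\alpha_0)=1$. Surround
them by open disks $D_j$, whose closures are disjoint and contained in
$\{|z|>r\}$. Let
\[
  \Omega=\{|z|\geq r\}\setminus\bigcup_jD_j,\qquad\Gamma=\partial\Omega,
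\]
each circle of $\Gamma$ being oriented counterclockwise. Then $R_0$ is bounded
on $\Omega$, and $1\notin\Gamma$.

\begin{lem}\label{lem:resolvent}
For small $t$, the resolvent $R_t$ exists on $\Omega$ and is bounded there
uniformly in $t$. Moreover, each spectral projection
$Q_{j,t}=\frac1{2\pi i}\int_{\partial D_j}R_t(z)\dd z$ has rank at most one.
\end{lem}

\begin{proof}
For $z\in\Omega$, put $A=\sum_{q<N}z^{-q-1}\boL_t^q$, so that
$(z-\boL_t)A=I-z^{-N}\boL_t^N$. Then
\[
  (z-\boL_t)(I+A\Delta_t)R_0(z)=I-z^{-N}\boL_t^N\Delta_tR_0(z).
\]
By \eqref{eq:smoothing}, the last term has norm at most $C(\eta/r)^N$ when
$N\leq N_t$. Fix $N$ so that this is at most $1/2$. For small $t$, the
operator $z-\boL_t$ then has a uniformly bounded right inverse. This is its
inverse, since the index is $0$.

Fix $j$ and write $Q_t=Q_{j,t}$. For every $N$, the functional calculus gives
$Q_t=\bigl(\frac1{2\pi i}\int_{\partial D_j}z^{-N}R_t(z)\dd z\bigr)\boL_t^N$.
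Taking $N=N_t$ in \eqref{eq:smoothing}, we get
$\norm{Q_t\Delta_t}\leq C(\eta/r)^{N_t}\to0$ as $t\to0$. Since
$R_t-R_0=R_t\Delta_tR_0$ and $Q_t$ commutes with $R_t$,
\[
  Q_t(I-Q_0)=Q_t(Q_t-Q_0)
  =\frac1{2\pi i}\int_{\partial D_j}R_t(z)\,Q_t\Delta_t\,R_0(z)\dd z .
\]
This has norm less than $1$ for small $t$. If $Q_tu=u$ and $Q_0u=0$, then
$u=Q_t(I-Q_0)u$, so $u=0$. Hence $Q_0$, which has rank one, is injective on
the range of $Q_t$.
\end{proof}

The powers of $\boL_t$ may be unbounded. The next lemma replaces them by
uniformly bounded operators, wherever they produce a bounded sequence.

\begin{lem}\label{lem:K}
For small $t$ and $n\geq0$, there is an operator
\[
  K_{t,n}=\frac1{2\pi i}\int_\Gamma c_{t,n}(z)R_t(z)\dd z,
  \qquad|c_{t,n}|\leq1,
\]
such that $\ell(\boL_t^nu)=\ell(K_{t,n}u)$ for all $\ell\in\boG'$ and
$u\in\boG$ with $\sup_q|\ell(\boL_t^qu)|<\infty$.
\end{lem}

\begin{proof}
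By Lemma~\ref{lem:resolvent}, $\boL_tQ_{j,t}=\nu_jQ_{j,t}$ for some
$\nu_j=\nu_j(t)\in D_j$. Cauchy's formula gives
\[
  \boL_t^n=\frac1{2\pi i}\int_{|z|=r}z^nR_t(z)\dd z+\sum_j\nu_j^nQ_{j,t}.
\]
Define $K_{t,n}$ by deleting the terms with $|\nu_j|>1$. It has the required
form, with $c_{t,n}$ equal to $z^n$ on $\{|z|=r\}$, and to $\nu_j^n$ or $0$ on
$\partial D_j$. If $\ell(\boL_t^qu)$ is bounded, then the series
$\sum_qz^{-q-1}\ell(\boL_t^qu)$ extends $\ell(R_t(z)u)$ holomorphically to
$\{|z|>1\}$. The residue $\ell(Q_{j,t}u)$ therefore vanishes when
$|\nu_j|>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $s,t$ be small, and put $Pv=v-\ell_0(v)\alpha_0$. By assumption 1, the
difference to be estimated in \eqref{eq:factor} is
\[
  b(n,p)=\ell_0(\boL_t^nP\boL_s^p\alpha_0),
\]
and $|b(n,p)|\leq2$ for all $n$ and $p$. Apply Lemma~\ref{lem:K} in the
variable $p$, to the functional $\ell_0\boL_t^nP$. This gives
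$b(n,p)=\ell_0(\boL_t^nu)$, where $u=PK_{s,p}\alpha_0$ does not depend on $n$
and satisfies $\norm u\leq C$ and $\ell_0(u)=0$. A second application, in the
variable $n$, gives $b(n,p)=\ell_0(K_{t,n}u)$.

Finally, apply $\ell_0(z-\boL_t)=(z-1)\ell_0-\ell_0\Delta_t$ to the vector
$R_t(z)u$. Since $\ell_0(u)=0$, we obtain
\begin{equation}\label{eq:key}
  (z-1)\,\ell_0(R_t(z)u)=\ell_0(\Delta_tR_t(z)u).
\end{equation}
By \eqref{eq:ell0} and Lemma~\ref{lem:resolvent}, it follows that
$|\ell_0(R_t(z)u)|\leq C|t|^\beta$ on $\Gamma$. Integrating against $c_{t,n}$,
we get $|b(n,p)|\leq C|t|^\beta$.
\end{proof}

\section{Application to Gibbs-Markov maps}\label{sec:GM}

Let $\boG$ be the space defined by the norm
$\norm u=\norm u_\infty+\sup_aDu(a)$, and let $\boL$ be the transfer operator
of $T$. We use the following standard facts (see \cite{AD1,Gou04}). The
inclusion of $\boG$ in $L^1$ is compact, and there are $C>0$ and $\eta<1$ such
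that
\begin{align}
  \norm{\boL^nu}&\leq C\eta^n\norm u+C\norm u_{L^1},\label{eq:GM1}\\
  \norm{\boL u}&\leq C\norm u_{L^1}+C\sum_am(a)Du(a).\label{eq:GM2}
\end{align}
The second inequality holds whenever its right side is finite. By
\eqref{eq:GM1}, the powers of $\boL$ are bounded on $\boG$. An eigenfunction
of $\boL$ with eigenvalue $\nu$ of modulus $1$ satisfies
$u\circ T=\bar\nu u$, so these eigenvalues are simple by ergodicity.

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
Take $\boH=L^1$, $\alpha_0=1$, $\ell_0(u)=\int u\dd m$ and
$\boL_tu=\boL(e^{itf}u)$. Assumptions 1 and 3 hold. We have
\[
  D\bigl((e^{itf}-1)u\bigr)(a)\leq|t|\bigl(Df(a)+\sup_a|f|\bigr)\norm u,
\]
and $\sum_am(a)\sup_a|f|\leq\norm f_{L^1}+\operatorname{diam}(X)\sum_am(a)Df(a)$
is finite. Hence \eqref{eq:GM2} gives $\norm{\boL_t-\boL}\leq C|t|$, which
implies assumption 4. With \eqref{eq:GM1}, it also gives
$\norm{\boL_t^Nu}\leq\frac12\norm u+C\norm u_{L^1}$ for a fixed large $N$ and
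all small $t$. As $\boL_t$ contracts $L^1$, iteration yields assumption 2.
The almost sure limit theorem now follows from Theorem~\ref{thm:spectral}.

We turn to the maxima. The operator $I-\boL$ has index $0$ on $\boG$ and a
one-dimensional kernel, so its range is $\ker\ell_0$. This space contains
$\boL f$, by \eqref{eq:GM2}. Choose a real $w\in\boG$ with
$w-\boL w=\boL f$, and put
\[
  v^\circ=v-\E(v|T^{-1}\boB)=v-(\boL v)\circ T.
\]
Then $h=(f+w)^\circ=f+w-w\circ T$ is a reverse martingale difference for
$\boB$. Since $w$ is bounded, it suffices by \eqref{eq:doob} to show that
$\norm{S_nh}_{L^1}=O(B_n)$.

In each of the cases I--III, for large $x$,
\[
  \int f^2\1_{\{|f|\leq x\}}\dd m+x\int|f|\1_{\{|f|>x\}}\dd m
  \leq Cx^{2-p}L(x).
\]
For the first term, this is clear in cases I and II, and is Karamata's theorem
\cite{BGT} in case III. The bound on the second term follows by summing over
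the sets $\{2^jx<|f|\leq2^{j+1}x\}$, as $2-p<1$. For $x=B_n$, the right side
is $O(B_n^2/n)$; also $n=O(B_n^2)$. Write $h=h'+h''$, with
$h'=(f\1_{\{|f|\leq B_n\}}+w)^\circ$ and $h''=(f\1_{\{|f|>B_n\}})^\circ$. The
functions $h'\circ T^j$ are orthogonal, so
\[
  \norm{S_nh}_{L^1}\leq\sqrt n\norm{h'}_{L^2}+n\norm{h''}_{L^1}=O(B_n).
  \qedhere
\]
\end{proof}

\section{Proof of the martingale theorem}\label{sec:mart}

We start from Gordin's decomposition \cite{Gor}: under \eqref{eq:gordin},
\begin{equation}\label{eq:decomp}
  f=h+w-w\circ T,
\end{equation}
where $h,w\in L^2$ and $h$ is a reverse martingale difference for $\boF$. We
recall its construction. Let $Uv=v\circ T$ and $P=\E(\cdot|\boF)$ on $L^2$.
Then $(I-P)UP=0$, $PU^*(I-P)=0$ and $U^nPU^{*n}=\E(\cdot|T^{-n}\boF)$. By
\eqref{eq:gordin}, the series
\[
  w=\sum_{n\geq0}(I-P)U^nf-\sum_{n\geq1}PU^{*n}f
\]
converge in $L^2$. Telescoping shows that $w-Uw$ and $f$ have the same image
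under $I-P$, and under $PU^*$. So $h=f-w+Uw$ is as required.

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
We have $\norm{S_nh}_{L^2}=\sigma\sqrt n$ and
$\norm{\max_{0\leq k\leq n}|w\circ T^k|}_{L^2}\leq\sqrt{n+1}\norm w_{L^2}$.
With \eqref{eq:doob}, this shows that the maxima are tight. Birkhoff's theorem
for $w^2$ gives $w\circ T^k=o(\sqrt k)$ almost surely, so it is enough to
prove the almost sure limit theorem for $h$.

Fix $t\in\R$. Put $h_j=h\circ T^j$ and $\boF_j=T^{-j}\boF$, and let
\[
  \Pi_{j,k}=\prod_{j\leq q<k}\Bigl(1+\frac{ith_q}{\sqrt k}\Bigr)
  \qquad(0\leq j\leq k).
\]
Almost surely, $\frac1k\sum_{j<k}h_j^2\to\sigma^2$, and therefore
$\max_{j<k}|h_j|=o(\sqrt k)$. Since $\log(1+iy)=iy+y^2/2+O(|y|^3)$, we get
\begin{equation}\label{eq:product}
  \Pi_{0,k}=\exp\bigl(itS_kh/\sqrt k+t^2\sigma^2/2+o(1)\bigr)
  \quad\text{almost surely}.
\end{equation}
By Lemma~\ref{lem:fourier}, it suffices to prove that
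$\Lambda_N[\Pi_{0,k}-1]\to0$ almost surely.

We have the telescoping identity
$\Pi_{0,k}-1=\frac{it}{\sqrt k}\sum_{j<k}h_j\Pi_{j+1,k}$. Truncate its
coefficients at $K=2e^{t^2\sigma^2/2}$, by setting
\[
  \xi_k=\frac{it}{\sqrt k}\sum_{j<k}h_jc_{j,k},\qquad
  c_{j,k}=\Pi_{j+1,k}\1_{\{|\Pi_{j+1,k}|\leq K\}} .
\]
All the factors of $\Pi_{0,k}$ have modulus at least $1$, so
$|\Pi_{j,k}|\leq|\Pi_{0,k}|$, and $|\Pi_{0,k}|\to K/2$ by \eqref{eq:product}.
Hence, almost surely, $\xi_k=\Pi_{0,k}-1$ for all large $k$, and
$\sup_k|\xi_k|<\infty$.

The coefficient $c_{j,k}$ is $\boF_{j+1}$-measurable and bounded by $K$, and
$\E(h_j|\boF_{j+1})=0$. Thus $h_jc_{j,k}$ and $h_{j'}c_{j',l}$ are orthogonal
when $j\neq j'$. For $k\leq l$, this gives
\[
  |\E(\overline{\xi_k}\xi_l)|
  \leq\frac{t^2}{\sqrt{kl}}\,kK^2\sigma^2=t^2K^2\sigma^2(k/l)^{1/2}.
\]
By Lemma~\ref{lem:slln}, $\Lambda_N[\xi_k]\to0$ almost surely, which
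completes the proof.
\end{proof}

\end{document}
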